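\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,ytableau,hyperref}
\ytableausetup{centertableaux,boxsize=1.3em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\hn}{H_n(0)}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\smodule}{\mathbf{S}}
\newcommand{\SRCT}{\operatorname{SRCT}}
\newcommand{\des}{\operatorname{Des}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\po}{\preccurlyeq_\alpha}
\newcommand{\cskew}{{/\!\!/}}

\begin{document}

\title[Sorting and quasisymmetric Schur functions]{Sorting, the triple rule, and $0$-Hecke modules for quasisymmetric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

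\begin{abstract}
Tewari and van Willigenburg defined a $0$-Hecke action on standard reverse composition tableaux and showed that the resulting modules have the quasisymmetric Schur functions as their characteristics. We give a short proof of this theorem. In a suitable reading order a failure of the triple rule is a decreasing subsequence, and so it cannot be repaired by sorting into decreasing order. The modules are therefore subquotients of the regular representation, and inherit the $0$-Hecke relations from it.

The same proof applies to skew shapes. We also give short proofs of the decomposition into weak Bruhat intervals and of the classification of those modules that are indecomposable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Schur functions link combinatorics to representation theory: they enumerate Young tableaux, and they are the characteristics of the irreducible representations of the symmetric group. For the quasisymmetric functions of Gessel \cite{gessel}, the part of the symmetric group is played by the $0$-Hecke algebra $\hn$, whose irreducible modules \cite{norton} correspond to the fundamental quasisymmetric functions \cite{DKLT}. Between the fundamental and the Schur functions lie the quasisymmetric Schur functions $\qs_\alpha$ of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW}, which enumerate composition tableaux. Tewari and van Willigenburg \cite[Theorems 3.2 and 5.2]{TvW} proved that explicit operators on these tableaux define an $\hn$-module $\smodule_\alpha$ with characteristic $\qs_\alpha$. The structure of $\smodule_\alpha$ has since been studied by K\"onig \cite{konig} and by Jung, Kim, Lee and Oh \cite{JKLO}, among others.

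The difficulty of the theorem lies in showing that the operators define an action. In \cite{TvW} this is done in two steps. Commutation rules for box-adding operators show that the operators preserve the span of the tableaux, and a long case analysis then verifies the relations. The first step was replaced by a local argument in \cite[Lemma 3.2]{TvW2}. The second was absorbed by Searles \cite[Section 3]{searles2} into a general theorem on ascent-compatible families of tableaux, which is again proved by cases, and which Defant and Searles \cite{DS} extended to Coxeter systems.

Our proof needs neither the case analysis nor a general criterion. We follow the plan used by Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} for dual immaculate functions and by Searles \cite{searles1} for extended Schur functions: act on a large set of fillings, and divide out by those that are not tableaux. For their tableaux the defining conditions compare two cells at a time, whereas the triple rule is an implication involving three. What we add is the observation that, if every column except the first is read upwards, a failure of the triple rule is just a decreasing subsequence of the reading word. We have not found this route to $\smodule_\alpha$ in the literature. The use of a reading order together with attacking pairs and triples goes back to Haglund, Haiman and Loehr \cite{HHL}, reading orders are also basic to \cite{searles2}, and padding a tableau with zeros is a convention from \cite{HLMvW}.

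The paper is organized as follows. Section~\ref{sec:background} collects definitions. The proof of the main theorem consists of Section~\ref{sec:action}, which constructs the action (Theorem~\ref{the:action}), and Section~\ref{sec:modules}, which reads off the characteristic (Theorem~\ref{the:main}). The remaining sections are not needed for it, and reprove three further results of \cite{TvW}. Section~\ref{sec:bruhat} splits the tableaux into weak Bruhat intervals (Theorem~\ref{the:interval}), Section~\ref{sec:indec} determines when $\smodule_\alpha$ is indecomposable (Theorem~\ref{the:indec}), and Section~\ref{sec:skew} treats skew shapes (Theorem~\ref{the:skew}). No result of \cite{TvW} is assumed.

\section{Background}\label{sec:background}

\subsection{Compositions and composition tableaux}
A \emph{composition} $\alpha=(\alpha_1,\ldots,\alpha_\ell)\vDash n$ is a list of positive integers with sum $n$. It is determined by the subset $\set(\alpha)=\{\alpha_1+\cdots+\alpha_r : 1\le r<\ell\}$ of $[n-1]$. We identify $\alpha$ with its \emph{diagram}, the set of cells $(r,k)$ with $1\le r\le\ell$ and $1\le k\le\alpha_r$. Here $r$ is the row, counted from the top, and $k$ is the column, counted from the left.

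A \emph{filling} is a bijection $\tau:\alpha\to[n]$. We place $\alpha$ in the rectangle $[\ell]\times[n]$ and set $\tau(x)=0$ for the cells $x$ of the rectangle outside $\alpha$. A \emph{triple} consists of three cells
\[
b=(r,k),\quad a=(s,k+1),\quad c=(r,k+1),
\qquad\qquad
\begin{ytableau} b&c\\ \none&\none[\vdots]\\ \none&a\end{ytableau}
\]
where $r<s$ and $a,b\in\alpha$. The cell $c$ may lie outside $\alpha$.

\begin{definition}\cite{HLMvW}\label{def:SRCT}
A filling $\tau$ is a \emph{standard reverse composition tableau (SRCT)} if
\begin{enumerate}
\item its rows decrease from left to right,
\item its first column increases from top to bottom, and
\item \emph{(triple rule)} in every triple with $\tau(b)>\tau(a)$ we have $c\in\alpha$ and $\tau(c)>\tau(a)$.
\end{enumerate}
We write $\SRCT(\alpha)$ for the set of these fillings.
\end{definition}

We call $i\in[n-1]$ a \emph{descent} of $\tau$ if the column of $i+1$ is weakly right of the column of $i$. The descents form the set $\des(\tau)$, and $\comp(\tau)\vDash n$ is defined by $\set(\comp(\tau))=\des(\tau)$.

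\subsection{Quasisymmetric Schur functions}
For $\beta\vDash n$ the \emph{fundamental quasisymmetric function} $F_\beta$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\le\cdots\le i_n$ and with $i_j<i_{j+1}$ for $j\in\set(\beta)$. The \emph{quasisymmetric Schur function} indexed by $\alpha$ is
\[
\qs_\alpha=\sum_{\tau\in\SRCT(\alpha)}F_{\comp(\tau)}.
\]

\subsection{The \texorpdfstring{$0$}{0}-Hecke algebra}
The $\bC$-algebra $\hn$ has generators $T_1,\ldots,T_{n-1}$ and relations
\begin{equation}\label{eq:rels}
T_i^2=T_i,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\ \text{ for }|i-j|\ge2.
\end{equation}
Its irreducible modules are the one-dimensional modules $\mathbf F_\beta$ for $\beta\vDash n$, where $T_i$ acts as $0$ if $i\in\set(\beta)$ and as $1$ otherwise \cite{norton}. The \emph{quasisymmetric characteristic} $ch([M])$ of a finite-dimensional module $M$ is the sum of the $F_\beta$ over the composition factors $\mathbf F_\beta$ of $M$, counted with multiplicity \cite{DKLT}.

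\section{The \texorpdfstring{$0$}{0}-Hecke action from sorting}\label{sec:action}

Fix $\alpha\vDash n$, and let $s_i(\tau)$ be the filling $\tau$ with $i$ and $i+1$ exchanged. A descent $i$ is \emph{attacking} if $i+1$ lies in the same column as $i$, or in the next column and in a strictly lower row. The operators of \cite{TvW} are given on $\tau\in\SRCT(\alpha)$ by
\[
\pi_i(\tau)=\begin{cases}
\tau&\text{if $i$ is not a descent,}\\
0&\text{if $i$ is an attacking descent,}\\
s_i(\tau)&\text{if $i$ is a non-attacking descent.}
\end{cases}
\]

\begin{theorem}\label{the:action}
The operators $\pi_1,\ldots,\pi_{n-1}$ map the span $\smodule_\alpha$ of $\SRCT(\alpha)$ to itself and satisfy \eqref{eq:rels}. Hence $\smodule_\alpha$ is an $\hn$-module.
\end{theorem}

The proof rests on the following choice of order.

\begin{definition}\label{def:reading}
The \emph{reading order} $\prec$ runs through the columns of the rectangle from left to right, going down the first column and up each of the others. An \emph{inversion} of a filling $\tau$ is a pair of cells $x\prec y$ with $\tau(x)>\tau(y)$. For any filling $\tau$, let $p_i(\tau)=s_i(\tau)$ if $i$ is read before $i+1$, and let $p_i(\tau)=\tau$ otherwise.
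\end{definition}

The $p_i$ are the familiar sorting operators, which give the regular representation of $\hn$. We recall their two basic properties.

\begin{lemma}\label{lem:sort}
The $p_i$ satisfy \eqref{eq:rels}. If $p_i(\tau)\ne\tau$, then the inversions of $p_i(\tau)$ are those of $\tau$ together with the pair of cells containing $i$ and $i+1$.
\end{lemma}

\begin{proof}
Record $\tau$ as the list of the cells containing $1,\ldots,n$. Then $p_i$ sorts terms $i$ and $i+1$ of the list into $\prec$-decreasing order. So it is idempotent, and commutes with $p_j$ if $|i-j|\ge2$. Both sides of the braid relation sort terms $i,i+1,i+2$: the first two steps carry the least or the greatest term to its place, and the last step sorts the other two. Finally, exchanging two consecutive values affects no comparison except the one between them.
\end{proof}

Let $R$ be the set of fillings with decreasing rows. Let $N\subseteq R$ consist of those that contain a \emph{violation}, meaning either
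\begin{itemize}
\item[(V1)] cells $x\prec y$ in the first column with $\tau(x)>\tau(y)$, or
\item[(V2)] a triple with $\tau(b)>\tau(a)>\tau(c)$.
\end{itemize}
Since $\tau(c)=0$ for $c\notin\alpha$, these are exactly the failures of conditions (2) and (3) of Definition~\ref{def:SRCT}. Thus $\SRCT(\alpha)=R\setminus N$.

\begin{lemma}\label{lem:closed}
Each $p_i$ maps $R$ to $R$ and $N$ to $N$.
\end{lemma}

\begin{proof}
The cells of a row are read from left to right, and the cells of a triple are read in the order $b\prec a\prec c$. So having decreasing rows, or having a given violation, means that certain pairs of cells are inversions. By Lemma~\ref{lem:sort} they remain inversions after applying $p_i$.
\end{proof}

Call two cells $x\prec y$ of $\alpha$ an \emph{attacking pair} if they lie in the first column, or if $(x,y)$ is $(b,a)$ or $(a,c)$ for some triple. These are the pairs of cells of $\alpha$ compared in (V1) and (V2). Equivalently, $y$ is in the same column as $x$, or in the next column and in a strictly lower row.

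\begin{lemma}\label{lem:attack}
If $\tau\in R$ and $\tau(x)=\tau(y)+1$ for an attacking pair $x\prec y$, then $\tau\in N$.
\end{lemma}

\begin{proof}
If both cells are in the first column we have (V1). Otherwise there is a triple with $\tau(a)=\tau(b)-1$ or $\tau(a)=\tau(c)+1$. Since $\tau(b)>\tau(c)$, and $\tau(a)$ equals neither of these values, we have (V2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:action}]
By Lemmas~\ref{lem:sort} and~\ref{lem:closed}, the $p_i$ make $\bC R/\bC N$ an $\hn$-module, with basis $\SRCT(\alpha)$. It remains to see that $p_i$ acts on this basis as $\pi_i$. Let $\tau\in\SRCT(\alpha)$ have $i$ in cell $x$ and $i+1$ in cell $y$.

If $y\prec x$, then $p_i(\tau)=\tau$. By Lemma~\ref{lem:attack} the two cells are in different columns, so $i$ is not a descent.

If $x\prec y$, then $i$ is a descent and $p_i(\tau)=s_i(\tau)$. If the descent is attacking, then $s_i(\tau)\in N$ by Lemma~\ref{lem:attack}, so it vanishes in the quotient. If not, then the only new inversion $(x,y)$ is not an attacking pair and is part of no violation, so $s_i(\tau)\in\SRCT(\alpha)$.
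\end{proof}

\begin{example}\label{ex:32}
For $\alpha=(3,2)$ we have
\[
\begin{ytableau}4&3&2\\5&1\end{ytableau}
\ \xrightarrow{\ p_1\ }\
\begin{ytableau}4&3&1\\5&2\end{ytableau}
\ \xrightarrow{\ p_2\ }\
\begin{ytableau}4&2&1\\5&3\end{ytableau}
\]
with reading words $45132$, $45231$ and $45321$, omitting zeros. The first two fillings are SRCTs. The third contains the violation $4>3>2$, in agreement with the fact that $2$ is an attacking descent of the second.
\end{example}

\section{The quasisymmetric characteristic}\label{sec:modules}

The last step is the usual filtration argument, as in \cite{BBSSZ,TvW}. For $\tau,\tau'\in\SRCT(\alpha)$, write $\tau\po\tau'$ if some sequence of the $\pi_i$ takes $\tau$ to $\tau'$. This is a partial order, because each step from one tableau to a different one adds an inversion.

\begin{theorem}\label{the:main}
Let $\alpha\vDash n$, and list $\SRCT(\alpha)$ as $\tau_1,\ldots,\tau_m$ in any total order extending $\po$. Then the span $\mathcal V_j$ of $\tau_j,\ldots,\tau_m$ is an $\hn$-module for each $j$, and $\smodule_\alpha=\mathcal V_1$ satisfies
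\[
ch([\smodule_\alpha])=\qs_\alpha.
\]
\end{theorem}

\begin{proof}
Put $\mathcal V_{m+1}=0$. If $i\notin\des(\tau_j)$ then $\pi_i(\tau_j)=\tau_j$, and if $i\in\des(\tau_j)$ then $\pi_i(\tau_j)\in\mathcal V_{j+1}$. So the $\mathcal V_j$ are submodules of the module of Theorem~\ref{the:action}, and $\mathcal V_j/\mathcal V_{j+1}\cong\mathbf F_{\comp(\tau_j)}$. Summing over $j$ gives $ch([\smodule_\alpha])=\sum_jF_{\comp(\tau_j)}=\qs_\alpha$.
\end{proof}

\section{Sources, sinks and weak Bruhat intervals}\label{sec:bruhat}

As in \cite{TvW}, two SRCTs of shape $\alpha$ are \emph{equivalent} if the entries of each column have the same relative order in both. The span $\smodule_{\alpha,E}$ of an equivalence class $E$ is a submodule, since $\pi_i$ never exchanges two entries of one column. Hence
\begin{equation}\label{eq:sum}
\smodule_\alpha=\bigoplus_E\smodule_{\alpha,E}.
\end{equation}

The \emph{column word} $\col_\tau\in\mathfrak S_n$ of a filling lists the columns of $\alpha$ from left to right, now all from top to bottom. Recall that the left weak Bruhat order on $\mathfrak S_n$ is containment of the sets $\{(p,q):p<q,\ \sigma(p)>\sigma(q)\}$. Its covers exchange values $i$ and $i+1$ that appear in increasing order, and its intervals are graded lattices \cite[Sections 3.1 and 3.2]{BB}. The following is \cite[Theorem 6.18]{TvW}.

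\begin{theorem}\label{the:interval}
For each class $E$, the map $\tau\mapsto\col_\tau$ is an isomorphism from $(E,\po)$ onto an interval of the left weak Bruhat order. In particular $E$ is a graded lattice, and its least element generates $\smodule_{\alpha,E}$.
\end{theorem}

Call two cells of $\alpha$ \emph{close} if they form an attacking pair or are neighbours in a row.

\begin{lemma}\label{lem:close}
Let $\tau\in E$. A filling lies in $E$ if and only if it orders the entries of every close pair of cells as $\tau$ does.
\end{lemma}

\begin{proof}
Definition~\ref{def:SRCT} and the equivalence relation compare only close cells, which gives one direction. Conversely, all members of $E$ agree on the order within rows and within columns. They also agree on the pair $(b,a)$ of a triple, since in an SRCT we have $\tau(b)>\tau(a)$ if and only if $\tau(c)>\tau(a)$.
\end{proof}

Write $x\ll y$ if $x$ and $y$ are not close and the column of $x$ is strictly left of that of $y$. This relation is transitive, because cells two or more columns apart are never close. Two distinct cells are close exactly when they are incomparable under $\ll$. Note that $i$ is a non-attacking descent of an SRCT $\tau$ exactly when $\tau^{-1}(i)\ll\tau^{-1}(i+1)$.

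We call $\tau\in E$ a \emph{sink} if no $i$ has $\tau^{-1}(i)\ll\tau^{-1}(i+1)$, and a \emph{source} if no $i$ has $\tau^{-1}(i+1)\ll\tau^{-1}(i)$. Both exist: by Lemma~\ref{lem:close} we may take members of $E$ whose column words have the most and the fewest inversions. The next lemma is a form of a known fact, namely that the permutations with prescribed Hessenberg inversions form a weak order interval; see \cite{ST,HP}, and compare \cite{BW}. We include a proof.

\begin{lemma}\label{lem:source}
Let $\rho,\tau\in E$, and let $x,y$ be cells of $\alpha$ with $\rho(x)>\rho(y)$. If $\rho$ is a source and $y\not\ll x$, or if $\rho$ is a sink and $x\not\ll y$, then $\tau(x)>\tau(y)$.
\end{lemma}

\begin{proof}
We treat sources; for sinks, reverse $\ll$ throughout. Use induction on $\rho(x)-\rho(y)$. If $x$ and $y$ are close then Lemma~\ref{lem:close} applies, so assume $x\ll y$. Among the cells $z$ with $\rho(z)>\rho(y)$ and $y\not\ll z$, of which $x$ is one, choose $z$ with the least entry. The cell $z'$ containing $\rho(z)-1$ then satisfies $y=z'$ or $y\ll z'$. Since $\rho$ is a source we have $z\not\ll z'$, and so $z\not\ll y$. As $x\ll y$, this forces $z\neq x$ and $z\not\ll x$. Induction now applies to the pairs $(x,z)$ and $(z,y)$, and gives $\tau(x)>\tau(z)>\tau(y)$.
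\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:interval}]
Let $\rho_0$ be a source and $\rho_1$ a sink in $E$. If $x$ comes before $y$ in the column word then $y\not\ll x$. So Lemma~\ref{lem:source} shows that $\col_\tau$ lies in the interval $[\col_{\rho_0},\col_{\rho_1}]$ for every $\tau\in E$. Conversely, a filling whose column word lies in this interval agrees with $\rho_0$ and $\rho_1$ on every comparison on which they agree. It therefore lies in $E$, by Lemma~\ref{lem:close}. By the same lemma, exchanging $i$ and $i+1$ in $\tau\in E$ gives a cover within the interval exactly when $\tau^{-1}(i)\ll\tau^{-1}(i+1)$, that is, when $\pi_i(\tau)=s_i(\tau)$. Hence the two orders coincide, and $\rho_0$ is the least element.
\end{proof}

\section{Tableau-cyclic and indecomposable modules}\label{sec:indec}

A composition $\alpha$ is \emph{simple} if, whenever $r<s$ and $\alpha_r\ge\alpha_s\ge2$, there is a $t$ with $r<t<s$ and $\alpha_t=\alpha_s-1$. A module is \emph{tableau-cyclic} if a single SRCT generates it. The following combines \cite[Theorems 7.6 and 7.8]{TvW}.

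\begin{theorem}\label{the:indec}
For $\alpha\vDash n$ the following are equivalent: $\alpha$ is simple; $\smodule_\alpha$ is tableau-cyclic; $\smodule_\alpha$ is indecomposable.
\end{theorem}

The \emph{canonical tableau} $\tau_\alpha$ has $\alpha_1,\ldots,1$ in its first row, the next $\alpha_2$ integers in decreasing order in its second row, and so on. It is an SRCT whose columns increase downwards, and $\des(\tau_\alpha)=\set(\alpha)$. It is a source, because for each non-descent $i$ the entries $i+1$ and $i$ are neighbours in a row.

\begin{lemma}\label{lem:simple}
The composition $\alpha$ is simple if and only if all columns of all $\tau\in\SRCT(\alpha)$ increase downwards, that is, if and only if there is only one equivalence class.
\end{lemma}

\begin{proof}
Let $\alpha$ be simple. Suppose that $\tau(r,k)>\tau(s,k)$ for two cells of $\alpha$ with $r<s$, and choose them with $s-r$ least. Then $k\ge2$. If $k<\alpha_s$, then $\tau(r,k)>\tau(s,k+1)$, and the triple rule gives $\tau(r,k+1)>\tau(s,k+1)$. So we may assume that $k=\alpha_s$. Then $\alpha_r\ge\alpha_s\ge2$, so $\alpha_t=k-1$ for some $r<t<s$. Since $(t,k)\notin\alpha$, the triple rule gives the first inequality in
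\[
\tau(t,k-1)<\tau(s,k)<\tau(r,k)<\tau(r,k-1),
\]
which contradicts the minimality of $s-r$.

Now suppose that $r<s$ show $\alpha$ not to be simple. In $\tau_\alpha$, lower the entry of $z=(s,\alpha_s)$ to $\alpha_1+\cdots+\alpha_{r-1}+\frac12$, and relabel by $1,\ldots,n$ preserving the order. The result $\tau$ has decreasing rows and an increasing first column. A triple has $\tau(b)>\tau(a)$ only if $a=z$ and $b=(t,\alpha_s-1)$ with $r\le t<s$. For such $t$ we have $\alpha_t\ne\alpha_s-1$, so $c\in\alpha$, and $\tau(c)>\tau(z)$. Hence $\tau$ is an SRCT, and it has $\tau(r,\alpha_s)>\tau(s,\alpha_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:indec}]
If $\alpha$ is not simple then \eqref{eq:sum} has at least two summands, so $\smodule_\alpha$ is neither tableau-cyclic nor indecomposable. If $\alpha$ is simple then it has one summand, which is generated by the source $\tau_\alpha$ by Theorem~\ref{the:interval} and its proof.

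For indecomposability we argue as in \cite{BBSSZ,TvW}. Let $f$ be an endomorphism of $\smodule_\alpha$. For $i\notin\set(\alpha)$ we have $f(\tau_\alpha)=\pi_if(\tau_\alpha)$, and the image of $\pi_i$ is spanned by tableaux in which $i$ is not a descent. So every $\tau$ occurring in $f(\tau_\alpha)$ has $\des(\tau)\subseteq\set(\alpha)$. The first column of $\tau$ consists of $n$ and $\ell-1$ descents, so it equals the first column of $\tau_\alpha$. The decreasing rows then force $\tau=\tau_\alpha$, one row at a time from the top. Thus $f$ is a scalar, and $\smodule_\alpha$ is indecomposable.
\end{proof}

\section{Skew quasisymmetric Schur functions}\label{sec:skew}

A skew shape $\alpha\cskew\beta$ in the sense of Bessenrodt, Luoto and van Willigenburg \cite{BLvW} is obtained by deleting from $\alpha$ a copy of $\beta$ drawn in its bottom left corner. We use only that the deleted cells form an initial segment of each row. Let $m$ cells remain. A filling is now a bijection $\tau:\alpha\cskew\beta\to[m]$, extended by $\infty$ on $\beta$ and by $0$ outside $\alpha$, and a triple is required to have $a\in\alpha\cskew\beta$ and $b\in\alpha$. The set $\SRCT(\alpha\cskew\beta)$ is given by Definition~\ref{def:SRCT}, with (1) and (2) imposed on the cells of $\alpha\cskew\beta$. Descents, the operators $\pi_i$ and the function $\qs_{\alpha\cskew\beta}=\sum_\tau F_{\comp(\tau)}$ are defined as before. We recover \cite[Theorem 9.8]{TvW}.

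\begin{theorem}\label{the:skew}
The $\pi_i$ make the span of $\SRCT(\alpha\cskew\beta)$ an $H_m(0)$-module with quasisymmetric characteristic $\qs_{\alpha\cskew\beta}$.
\end{theorem}

\begin{proof}
Repeat Sections~\ref{sec:action} and~\ref{sec:modules}, taking the cells in (V1) and in attacking pairs from $\alpha\cskew\beta$. The triple rule still fails exactly when (V2) holds, and the $p_i$ never change a comparison with $\infty$. In Lemma~\ref{lem:attack} one of $b,c$ lies in $\alpha\cskew\beta$, so we still have $\tau(b)>\tau(c)$. Nothing else changes.
\end{proof}

\section{Further avenues}\label{sec:further}

The reading order on the first column can be chosen freely. If that column is read in the order in which its entries are required to increase, then Section~\ref{sec:action} proves, without further change, that the $\pi_i$ define an action on the standard permuted composition tableaux of any fixed shape and type \cite[Theorem 3.1]{TvW2}.

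K\"onig \cite{konig} proved that every summand $\smodule_{\alpha,E}$ in \eqref{eq:sum} has only scalar endomorphisms. We have not reproved this, and it would be interesting to know whether the presentation $\smodule_\alpha=\bC R/\bC N$ also shortens his argument.

\end{document}
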